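\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exem}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sm}{\mathrm{Sm}_k}
\newcommand{\SH}{\mathrm{SH}(k)}
\newcommand{\SHe}{\mathrm{SH}(k)^{\mathrm{eff}}}
\newcommand{\SHS}{\mathrm{SH}^{S^1}(k)}
\newcommand{\DMt}{\widetilde{\mathrm{DM}}(k)}
\newcommand{\DMte}{\widetilde{\mathrm{DM}}{}^{\mathrm{eff}}(k)}
\newcommand{\tc}{\tilde{\mathrm{c}}}
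\newcommand{\tZ}{\tilde{\Z}}
\newcommand{\HtZ}{\mathrm{H}\tilde{\Z}}
\newcommand{\CHt}{\widetilde{\mathrm{CH}}{}}
\newcommand{\KMW}{\mathbf{K}^{\mathrm{MW}}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\EM}{EM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Translations and the effectivity of Milnor--Witt motivic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an infinite perfect field of characteristic not $2$. We give a short proof of the theorem of Bachmann and Fasel that the spectrum representing MW-motivic cohomology is the effective cover of Milnor--Witt $K$-theory. Effectivity is deduced from homotopy purity, by means of a free resolution which takes the translations of affine space into account.
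\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Bac17}, Bachmann described the generalized slices of Hermitian $K$-theory with the help of a spectrum $\HtZ$, the effective cover of the homotopy module of Milnor--Witt $K$-theory. Another quadratic refinement of motivic cohomology, built from cycles, comes from the MW-motives of Calm\`es, D\'eglise and Fasel \cite{CF,DF}. The main result of Bachmann and Fasel \cite[Theorem 5.2]{BF} is that the two theories agree.

The difficulty is to show that the spectrum representing the second theory is effective. In \cite{BF} this takes three steps. Levine's homotopy coniveau tower \cite{Lev08} turns effectivity into a vanishing condition on semi-local simplices \cite[Theorem 4.4]{BF}. Suslin's method of rational contractibility \cite{Sus03} verifies the condition for certain presheaves. Finally, a moving theorem of Kolderup \cite{Kol}, extended to semi-local schemes, allows one to pass to the associated sheaves. Bachmann and Elmanto later reproved Levine's theorem that $\Omega^\infty_T$ respects the slice filtration, using motivic infinite loop space theory and Hilbert schemes. They note that their method gives no new argument for the effectivity of motivic cohomology \cite[Remark 4.2]{BE}.

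We replace all three steps by the following observation. A finite correspondence from $X$ to $\A^n$ has a support $Z$ of codimension $n$ in $X\times\A^n$, and its translate by $-v$ misses the origin over $x$ whenever $(x,v)\notin Z$. The family of its translates is therefore a map from $(X\times\A^n)/((X\times\A^n)\setminus Z)$ to the presheaf of correspondences to $\A^n$ modulo correspondences to $\A^n\setminus0$. The source of this map is $n$-effective by purity. To control the relations between such maps, we take a free resolution over a category $\cP_n$ of pairs $(X,Z)$ in which translations are morphisms. For a presheaf $A$ on $\cP_n$, let $A^+(X)$ be the colimit of $A(X,Z)$ over all $Z$ finite over $X$, and let $A^-(X)$ be the colimit over those which miss $X\times 0$. We obtain the following criterion (Theorem \ref{thm:criterion}).

\begin{thm*}
Let $k$ be a perfect field and $E\in\SH$. Suppose that for every $n\geq0$ there is a presheaf of abelian groups $A_n$ on $\cP_n$ such that $\Omega^\infty_T(T^n\wedge E)$ is the Eilenberg--Mac Lane spectrum of the cone of $A_n^-\to A_n^+$. Then $E$ is effective.
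\end{thm*}

Chow--Witt groups with supports form such presheaves, and this leads to the comparison theorem (Theorem \ref{thm:main}).

\begin{thm*}[Bachmann--Fasel]
Let $k$ be an infinite perfect field of characteristic not $2$, and let $M:\SH\rightleftarrows\DMt:U$ be the adjunction between spectra and MW-motives with integral coefficients. Then $U(\one)$ is effective and canonically isomorphic to $\HtZ$.
\end{thm*}

The argument closest to ours is Voevodsky's, for ordinary motivic cohomology in characteristic zero \cite{Voe04}. From it we take the plan of building the $n$-th term of the spectrum out of quotients $V/(V\setminus W)$ with $W$ of codimension at least $n$. Voevodsky does this with symmetric powers, from which he splits off the diagonal copy of $\A^n$. He also moves cycles by a translation \cite[\S4 and proof of Lemma 6.3]{Voe04}. Presheaves on a category of closed pairs appear in \cite[\S2.1]{Lev06}. Our use of the cancellation theorem and our final $t$-structure argument follow \cite{BF}. The new ingredient is the resolution of Proposition \ref{prop:resolution}. We use no result of \cite{BF}; in particular, its criterion in terms of semi-local simplices is neither needed nor reproved.

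Section \ref{sec:recollections} states the results that we quote, all of which also underlie the original proof. We construct the resolution in Section \ref{sec:translations}, deduce the criterion in Section \ref{sec:criterion}, and prove the comparison theorem in Section \ref{sec:application}. We end with two further applications of the criterion.

\subsection*{Conventions}
The field $k$ is perfect. Whenever MW-correspondences occur, it is also infinite and of characteristic not $2$. We write $\Sm$ for the category of smooth separated $k$-schemes of finite type, and $\Z[X]$ for the presheaf of free abelian groups represented by $X$. Closed subsets carry their reduced structure. We set $T=\A^1/\gm$, so that $T^n=\A^n/(\A^n\setminus0)$, and we omit suspension spectrum functors when no confusion can arise.

\section{Recollections on spectra and MW-motives}\label{sec:recollections}

Let $\Sigma^\infty_T:\SHS\rightleftarrows\SH:\Omega^\infty_T$ be the adjunction between motivic $S^1$-spectra and motivic spectra. An $S^1$-spectrum is \emph{$n$-effective} if it lies in the localizing subcategory generated by the objects $T^n\wedge X_+$ with $X\in\Sm$. The localizing subcategory of $\SH$ generated by the $X_+$ is $\SHe$, and $f_0$ is the right adjoint to its inclusion. For $E\in\SH$, let $\upi_i(E)$ be the Nisnevich sheaf associated with $X\mapsto\Hom(X_+[i],E)$. We use three facts.

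\begin{itemize}
\item[(H1)] If $W\subset V$ is a closed immersion of smooth schemes with trivial normal bundle of rank $c$, then $V/(V\setminus W)\simeq T^c\wedge W_+$ \cite[Theorem 3.2.23]{MV}.
\item[(H2)] We have $\upi_i(\one)=0$ for $i<0$ and $\upi_0(\one)\simeq\KMW_0$. For a unit $a$ on $X$, the section $\langle a\rangle$ corresponds to the map $X_+\to\one$ whose $T$-suspension is
\[
\mu_a:X_+\wedge T\to T,\qquad (x,t)\mapsto a(x)t.
\]
The sheaf $\KMW_0$ is strictly $\A^1$-invariant, and $\KMW_0(X)\subset\KMW_0(k(X))=\GW(k(X))$ for $X$ connected. See \cite[\S6]{Mor04} and \cite{Mor05,Mor12}.
\item[(H3)] The conditions ``$\upi_i=0$ for $i<0$'' and ``$\upi_i=0$ for $i>0$'' define a $t$-structure on $\SHe$ \cite[Proposition 4]{Bac17}.
\end{itemize}

The homotopy module of Milnor--Witt $K$-theory is the truncation $\tau_{\leq0}\one$ in the homotopy $t$-structure of $\SH$, and by definition $\HtZ=f_0\tau_{\leq0}\one$. The map $\one\to\tau_{\leq0}\one$ lifts uniquely to a unit map $\one\to\HtZ$. As $f_0$ does not change the sheaves $\upi_i$, this map is an isomorphism on $\upi_0$, and $\upi_i(\HtZ)=0$ for $i\neq0$.

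A complex $C$ of abelian presheaves on $\Sm$ gives a presheaf of Eilenberg--Mac Lane spectra, and hence an object $\EM(C)\in\SHS$. The functor $\EM$ is exact and preserves sums. It inverts Nisnevich-local quasi-isomorphisms and $\A^1$-homotopy equivalences. Moreover $\EM(\Z[X])\simeq\EM(\Z)\wedge X_+$ naturally in $X$, where $\EM(\Z)$ is the constant presheaf on the Eilenberg--Mac Lane spectrum of topology.

We turn to MW-correspondences \cite[\S\S3--4]{CF}; the papers \cite{CF,DF,FO} are now part of \cite{book}. The Chow--Witt groups with supports $\CHt^d_Z(V)=\mathrm{H}^d_Z(V,\KMW_d)$ satisfy excision, and they are contravariantly functorial for morphisms $\phi:V'\to V$ in $\Sm$ and supports $Z'\supset\phi^{-1}(Z)$. For $Y$ smooth of dimension $d$, the presheaf of finite MW-correspondences to $Y$ is
\begin{equation}\label{eq:cor}
\tc(Y)(X)=\colim_Z\CHt^d_Z(X\times Y,\omega_Y),
\end{equation}
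where $Z$ runs through the closed subsets of $X\times Y$ which are finite over $X$. The usual definition also asks every component of $Z$ to dominate a component of $X$. This gives the same group: since $Z$ has codimension at least $d$, the group $\CHt^d_Z$ consists of the cocycles of the Rost--Schmid complex supported at the points of $Z$ of codimension $d$, and is unchanged when the other components are discarded. Morphisms $X'\to X$ act on \eqref{eq:cor} by pull-back, and open immersions $Y'\subset Y$ act by excision. We have $\tc(\Spec k)=\KMW_0$, and the tensor product of correspondences to the point is the exterior product of forms.

The Nisnevich sheaf $\tZ(Y)$ associated with $\tc(Y)$ is an MW-sheaf, and forgetting the transfers of MW-sheaves is exact and preserves sums \cite[Proposition 1.2.11]{DF}. The category $\DMte$ is the Bousfield localization of the derived category of MW-sheaves at the maps $\tZ(X\times\A^1)\to\tZ(X)$, and $\DMt$ is its stabilization \cite[\S3]{DF}. There are adjunctions
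\[
M_0:\SHS\rightleftarrows\DMte:U_0,\qquad M:\SH\rightleftarrows\DMt:U,\qquad \Sigma^\infty:\DMte\rightleftarrows\DMt:\Omega^\infty,
\]
with symmetric monoidal left adjoints, such that $M_0(X_+)=\tZ(X)$ and $M\Sigma^\infty_T\simeq\Sigma^\infty M_0$. On an $\A^1$-local complex, $U_0$ forgets the transfers and applies $\EM$. We write $M(X)$ for $M(X_+)$. Our last input is the cancellation theorem of Fasel and {\O}stv{\ae}r.

\begin{itemize}
\item[(C)] The functor $\Sigma^\infty:\DMte\to\DMt$ is fully faithful \cite[Corollary 5.0.2]{FO}.
\end{itemize}

\section{Translations and finite supports}\label{sec:translations}

Fix $n\geq0$. A morphism $h=(f,v):X\to Y\times\A^n$ extends to
\[
\phi_h:X\times\A^n\to Y\times\A^n,\qquad (x,t)\mapsto(f(x),v(x)+t),
\]
and $h$ is recovered as the restriction of $\phi_h$ to $X\times0$. Maps of this form include the identities and are closed under composition. Each is a translation of $X\times\A^n$ followed by $f\times\id$. Consequently, if a closed subset $W\subset Y\times\A^n$ is finite over $Y$, then $\phi_h^{-1}(W)$ is finite over $X$.

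\begin{defin}
The objects of $\cP_n$ are the pairs $(X,Z)$, where $X\in\Sm$ and $Z\subset X\times\A^n$ is closed and finite over $X$. The morphisms $(X,Z)\to(Y,W)$ are the maps $\phi_h$ such that $\phi_h^{-1}(W)\subset Z$.
\end{defin}

Let $A$ be a presheaf of abelian groups on $\cP_n$. For $Z\subset Z'$, the identity of $X\times\A^n$ is a morphism $(X,Z')\to(X,Z)$ and induces a map $A(X,Z)\to A(X,Z')$. We set
\[
A^+(X)=\colim_ZA(X,Z),\qquad A^-(X)=\colim_{Z\cap(X\times0)=\emptyset}A(X,Z).
\]
These are presheaves on $\Sm$, a morphism $g:X'\to X$ acting through $g\times\id$, and there is a natural map $A^-\to A^+$. Both colimits are filtered. Hence $A\mapsto A^+$ and $A\mapsto A^-$ are exact and preserve sums.

\begin{lem}\label{lem:representable}
Let $R$ be the presheaf of free abelian groups on $\cP_n$ represented by $(Y,W)$. Then $R^-\to R^+$ is the inclusion
\[
\Z[(Y\times\A^n)\setminus W]\to\Z[Y\times\A^n].
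\]
\end{lem}

\begin{proof}
The group $R(X,Z)$ is free on the morphisms $h:X\to Y\times\A^n$ with $\phi_h^{-1}(W)\subset Z$, and the transition maps are inclusions of bases. Every $h$ occurs, as we may take $Z=\phi_h^{-1}(W)$. A given $h$ occurs for some $Z$ disjoint from $X\times0$ if and only if $\phi_h^{-1}(W)$ is disjoint from $X\times0$, that is, if and only if $h^{-1}(W)=\emptyset$. These identifications are natural in $X$ because $\phi_h\circ(g\times\id)=\phi_{hg}$.
\end{proof}

\begin{prop}\label{prop:resolution}
For every presheaf of abelian groups $A$ on $\cP_n$, the cone of $A^-\to A^+$ is quasi-isomorphic to a complex of presheaves $\cdots\to Q_1\to Q_0$ in which each term is a direct sum of presheaves of the form
\[
\Z[Y\times\A^n]\big/\Z[(Y\times\A^n)\setminus W],\qquad(Y,W)\in\cP_n.
\]
\end{prop}

\begin{proof}
Choose a resolution $P_\bullet\to A$ by direct sums of free abelian representable presheaves on $\cP_n$. By exactness, $P_\bullet^-\to A^-$ and $P_\bullet^+\to A^+$ are resolutions. By Lemma \ref{lem:representable}, the map $P_\bullet^-\to P_\bullet^+$ is injective and its cokernel $Q_\bullet$ has terms of the stated form.
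\end{proof}

\section{A criterion for effectivity}\label{sec:criterion}

The next lemma is standard; see \cite[\S3]{Voe04} or \cite[Lemma 3.1]{BE}.

\begin{lem}\label{lem:purity}
If $V\in\Sm$ and $W\subset V$ is closed, everywhere of codimension at least $n$, then $V/(V\setminus W)$ is $n$-effective.
\end{lem}

\begin{proof}
We use noetherian induction on $W$, the empty case being clear. Since $k$ is perfect, $W$ has a nonempty smooth open subset $W^\circ$ with trivial normal bundle, of some rank $c\geq n$. Put $W'=W\setminus W^\circ$. In the cofiber sequence
\[
(V\setminus W')/(V\setminus W)\to V/(V\setminus W)\to V/(V\setminus W'),
\]
the first term is $T^c\wedge W^\circ_+$ by (H1), and the third is $n$-effective by induction.
\end{proof}

\begin{coro}\label{cor:level}
For every presheaf of abelian groups $A$ on $\cP_n$, the $S^1$-spectrum $\EM(\Cone(A^-\to A^+))$ is $n$-effective.
\end{coro}

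\begin{proof}
Let $(Y,W)\in\cP_n$ and $V=Y\times\A^n$. Being finite over $Y$, the subset $W$ has codimension at least $n$ in $V$. The spectrum
\[
\EM(\Z[V]/\Z[V\setminus W])\simeq\EM(\Z)\wedge V/(V\setminus W)
\]
is therefore $n$-effective, by Lemma \ref{lem:purity} and because $\EM(\Z)$ is built from topological spheres. For $Q_\bullet$ as in Proposition \ref{prop:resolution}, it follows that each $\EM(Q_i)$ is $n$-effective. Now $Q_\bullet$ is the union of the subcomplexes $Q_m\to\cdots\to Q_0$, and each of these is a finite extension of shifts of the $Q_i$. Hence $\EM(Q_\bullet)$ is $n$-effective.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $E\in\SH$. Suppose that for every $n\geq0$ there is a presheaf of abelian groups $A_n$ on $\cP_n$ with
\[
\Omega^\infty_T(T^n\wedge E)\simeq\EM(\Cone(A_n^-\to A_n^+)).
\]
Then $E\in\SHe$.
\end{thm}

\begin{proof}
Represent $E$ by an $\Omega_T$-spectrum $(E_0,E_1,\dots)$ of $S^1$-spectra, so that $E_n\simeq\Omega^\infty_T(T^n\wedge E)$. It is the colimit of the spectra $(E_0,\dots,E_n,T\wedge E_n,T^2\wedge E_n,\dots)$, which gives the usual presentation
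\[
E\simeq\hocolim_n\,T^{-n}\wedge\Sigma^\infty_TE_n.
\]
By Corollary \ref{cor:level}, $E_n$ is $n$-effective. Thus every term of the homotopy colimit lies in $\SHe$, and so does $E$.
\end{proof}

\section{Application to MW-motivic cohomology}\label{sec:application}

We first compute the terms of the spectrum $U(\one)$.

\begin{lem}\label{lem:terms}
For every $n\geq0$ we have
\[
\Omega^\infty_T(T^n\wedge U(\one))\simeq\EM\bigl(\Cone(\tc(\A^n\setminus0)\to\tc(\A^n))\bigr).
\]
\end{lem}

\begin{proof}
Since $M$ is monoidal and $T$ is invertible, $M(T^{-n}\wedge-)\simeq M(T^n)^{-1}\otimes M(-)$. Passing to right adjoints gives $T^n\wedge U(\one)\simeq UM(T^n)$. Similarly $\Omega^\infty_TU\simeq U_0\Omega^\infty$. By (C), the left-hand side is therefore
\[
U_0\Omega^\infty\Sigma^\infty M_0(T^n)\simeq U_0M_0(T^n).
\]
The object $M_0(T^n)$ is represented by the cone of $\tZ(\A^n\setminus0)\to\tZ(\A^n)$. As $\EM$ is insensitive to sheafification, it remains to see that $U_0(C)\simeq\EM(C)$ for every complex $C$ of MW-sheaves.

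Let $C\to LC$ be the $\A^1$-localization, so that $U_0(C)=\EM(LC)$. Its cone lies in the localizing subcategory generated by the cones of the maps $\tZ(X\times\A^1)\to\tZ(X)$. The functor $\EM$ inverts these maps, since scalar multiplication on $\A^1$ makes $\tc(X\times\A^1)\to\tc(X)$ an $\A^1$-homotopy equivalence of presheaves. It is also exact and preserves sums, whence $\EM(C)\simeq\EM(LC)$.
\end{proof}

\begin{coro}\label{cor:effective}
The spectrum $U(\one)$ is effective.
\end{coro}

\begin{proof}
Define a presheaf on $\cP_n$ by $A_n(X,Z)=\CHt^n_Z(X\times\A^n)$, with $\phi_h$ acting by pull-back. Trivializing $\omega_{\A^n}$ by $dt_1\wedge\dots\wedge dt_n$, formula \eqref{eq:cor} reads $A_n^+=\tc(\A^n)$. The closed subsets of $X\times(\A^n\setminus0)$ finite over $X$ are exactly the closed subsets of $X\times\A^n$ which are finite over $X$ and miss $X\times0$. Excision thus identifies $A_n^-\to A_n^+$ with $\tc(\A^n\setminus0)\to\tc(\A^n)$. We conclude by Lemma \ref{lem:terms} and Theorem \ref{thm:criterion}.
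\end{proof}

Let $u:\one\to U(\one)$ be the unit of the adjunction. The following fact is known and is also used in \cite{BF}. We include a proof for completeness.

\begin{lem}\label{lem:unit}
We have $\upi_i(U(\one))=0$ for $i\neq0$, and $u$ induces an isomorphism on $\upi_0$.
\end{lem}

\begin{proof}
For $n=0$, Lemma \ref{lem:terms} gives $\Omega^\infty_TU(\one)\simeq\EM(\KMW_0)$. Since $\KMW_0$ is strictly $\A^1$-invariant, we obtain
\[
\Hom_{\SH}(X_+,U(\one)[i])=\Hom_{\DMt}(M(X),\one[i])=\mathrm{H}^i_{\mathrm{Nis}}(X,\KMW_0).
\]
This proves the first claim. By (H2), $\upi_0(u)$ becomes an endomorphism $u_*$ of $\KMW_0$, given by applying the functor $M$. We show that $u_*$ is the identity. It suffices to do so on function fields $F$, and $\GW(F)$ is additively generated by the forms $\langle a\rangle$. By naturality, it is then enough to prove that $q:=u_*\langle a\rangle$ equals $\langle a\rangle$ when $a$ is the coordinate on $X=\gm$.

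The rank of $q$ is constant on $X$. It is $1$, because $q$ restricts to $u_*(1)=1$ at the point $a=1$. To find the Witt class of $q$, let $t$ be the coordinate on $\A^1$. The triangle $M(X\times\gm)\to M(X\times\A^1)\to M(X_+\wedge T)$ gives an exact sequence
\[
\KMW_0(X)\to\KMW_0(X\times\gm)\xrightarrow{\ \partial\ }\Hom(M(X_+\wedge T),\one[1]).
\]
By (H2), the morphisms $q\otimes\id$ and $M(\mu_a)$ from $M(X_+\wedge T)$ to $M(T)$ coincide. Pulling back $\partial\langle t\rangle\in\Hom(M(T),\one[1])$ along them, we find $\partial(q\langle t\rangle)=\partial\langle at\rangle$. So $(q-\langle a\rangle)\langle t\rangle$ comes from $X$, and its second residue at $t=0$ vanishes. This residue is the class of $q-\langle a\rangle$ in the Witt ring of $k(X)$. An element of $\GW(k(X))$ is determined by its rank and its Witt class, so $q=\langle a\rangle$.
\end{proof}

\begin{thm}\label{thm:main}
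Let $k$ be an infinite perfect field of characteristic not $2$. The spectrum $U(\one)$ is effective. There is a unique morphism $\HtZ\to U(\one)$ compatible with the unit maps, and it is an isomorphism.
\end{thm}

\begin{proof}
Let $E$ be either $\HtZ$ or $U(\one)$. In both cases $E$ is effective, $\upi_i(E)=0$ for $i\neq0$, and the unit map $\one\to E$ is an isomorphism on $\upi_0$. For $\HtZ$ this was noted in Section \ref{sec:recollections}, and for $U(\one)$ it is Corollary \ref{cor:effective} and Lemma \ref{lem:unit}.

Complete the unit map to a triangle $D\to\one\to E$. Then $D$ is effective, and the long exact sequence together with (H2) shows that $\upi_i(D)=0$ for $i\leq0$. If $E'$ is again either of the two spectra, (H3) gives $\Hom(D,E')=\Hom(D[1],E')=0$. Hence $\Hom(E,E')\to\Hom(\one,E')$ is bijective, and there is exactly one morphism $E\to E'$ compatible with the units. By uniqueness, the morphisms $\HtZ\to U(\one)$ and $U(\one)\to\HtZ$ obtained in this way are mutually inverse.
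\end{proof}

\begin{exem}[Ordinary motivic cohomology]
Take $A_n(X,Z)=\mathrm{CH}^n_Z(X\times\A^n)$ and use Voevodsky's cancellation theorem \cite{Voe10} in place of (C). The proofs of Lemma \ref{lem:terms} and Corollary \ref{cor:effective} then show that the motivic Eilenberg--Mac Lane spectrum is effective over every perfect field. This is due to Voevodsky \cite{Voe04} in characteristic zero and to Levine \cite{Lev08} in general.
\end{exem}

\begin{exem}[Effective MW-motives]
Let $Y$ be smooth of dimension $d$, and put
\[
A_n(X,Z)=\colim_S\CHt^{n+d}_S(X\times\A^n\times Y,\omega_Y),
\]
where $S$ runs through the closed subsets of $Z\times Y$ which are finite over $X$. This is a presheaf on $\cP_n$, and $A_n^-\to A_n^+$ is the map $\tc((\A^n\setminus0)\times Y)\to\tc(\A^n\times Y)$. The proof of Lemma \ref{lem:terms} applies with $T^n\wedge Y_+$ in place of $T^n$, so $UM(Y)$ is effective by Theorem \ref{thm:criterion}. The functor $U$ preserves sums, since $M$ sends the compact generators to compact objects. Hence $U$ carries all of $\DMte$ into $\SHe$. In \cite[proof of Corollary 5.4]{BF}, this is obtained after inverting the exponential characteristic.
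\end{exem}

\begin{thebibliography}{99}

\bibitem{Bac17}
T.~Bachmann, \emph{The generalized slices of Hermitian $K$-theory}, J. Topol. \textbf{10} (2017), 1124--1144.

\bibitem{book}
T.~Bachmann, B.~Calm\`es, F.~D\'eglise, J.~Fasel and P.~A. {\O}stv{\ae}r, \emph{Milnor--Witt motives}, Mem. Amer. Math. Soc. \textbf{311}, no.~1572. Our references to \cite{BF,CF,DF,FO} follow the numbering of the separate preprints.

\bibitem{BE}
T.~Bachmann and E.~Elmanto, \emph{Voevodsky's slice conjectures via Hilbert schemes}, arXiv:1912.01595.

\bibitem{BF}
T.~Bachmann and J.~Fasel, \emph{On the effectivity of spectra representing motivic cohomology theories}, arXiv:1710.00594.

\bibitem{CF}
B.~Calm\`es and J.~Fasel, \emph{Finite Chow--Witt correspondences}, arXiv:1412.2989.

\bibitem{DF}
F.~D\'eglise and J.~Fasel, \emph{MW-motivic complexes}, arXiv:1708.06095.

\bibitem{FO}
J.~Fasel and P.~A. {\O}stv{\ae}r, \emph{A cancellation theorem for Milnor--Witt correspondences}, arXiv:1708.06098.

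\bibitem{Kol}
H.~A. Kolderup, \emph{Homotopy invariance of presheaves with Milnor--Witt transfers}, arXiv:1708.04229.

\bibitem{Lev06}
M.~Levine, \emph{Chow's moving lemma and the homotopy coniveau tower}, $K$-Theory \textbf{37} (2006), 129--209.

\bibitem{Lev08}
M.~Levine, \emph{The homotopy coniveau tower}, J. Topol. \textbf{1} (2008), 217--267.

\bibitem{Mor04}
F.~Morel, \emph{An introduction to $\A^1$-homotopy theory}, in: Contemporary developments in algebraic $K$-theory, ICTP Lect. Notes \textbf{15} (2004), 357--441.

\bibitem{Mor05}
F.~Morel, \emph{The stable $\A^1$-connectivity theorems}, $K$-Theory \textbf{35} (2005), 1--68.

\bibitem{Mor12}
F.~Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. \textbf{2052}, Springer, 2012.

\bibitem{MV}
F.~Morel and V.~Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999), 45--143.

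\bibitem{Sus03}
A.~Suslin, \emph{On the Grayson spectral sequence}, Tr. Mat. Inst. Steklova \textbf{241} (2003), 218--253.

\bibitem{Voe04}
V.~Voevodsky, \emph{On the zero slice of the sphere spectrum}, Tr. Mat. Inst. Steklova \textbf{246} (2004), 106--115; arXiv:math/0301013.

\bibitem{Voe10}
V.~Voevodsky, \emph{Cancellation theorem}, Doc. Math., Extra Vol. Suslin (2010), 671--685.

\end{thebibliography}

\end{document}
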